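\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\O}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\vv}{\mathrm v}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\HTlog}{HTlog}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

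\title[The $p$-adic Simpson correspondence for commutative groups]
{The $p$-adic Simpson correspondence for commutative rigid groups via characters and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $p$-adic Simpson correspondence of Heuer, Werner and Zhang for commutative locally $p$-divisible rigid groups, including its description of the Higgs bundles that come from representations. The proof needs no structure theory of rigid groups beyond the local exponential. The classification of analytic $p$-divisible groups is replaced by an estimate for units on a ball, and the construction of maximal abeloid subgroups by a form of Abel's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Fix a complete algebraically closed extension $K$ of $\Q_p$, a connected smooth proper rigid space $X$ over $K$, and a point $x_0\in X(K)$. Write $\pi=\pi_1^{\et}(X,x_0)$. A commutative rigid group $G$ gives rise to three groupoids: continuous homomorphisms $\pi\to G(K)$, $G$-torsors on the v-site $X_\vv$, and $G$-Higgs bundles on $X$. Heuer, Werner and Zhang compare them when $G$ is \emph{locally $p$-divisible}, meaning that multiplication by $p$ is surjective on some open subgroup of $G$. The purpose of this article is to give a simpler proof of their result:

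\begin{Theorem}[{\cite[Theorems 1.4 and 7.4]{HWZ}}]\label{t:main}
Let $G$ be a commutative locally $p$-divisible rigid group over $K$.
\begin{enumerate}[(i)]
\item An exponential for $K$ and a flat $B_{\mathrm{dR}}^+/\xi^2$-lift $\mathbb X$ of $X$ determine an equivalence
\[
\{\text{$G$-torsors on $X_\vv$}\}\xrightarrow{\ \sim\ }\{\text{$G$-Higgs bundles on $X$}\},
\]
natural in $G$ and in $(X,\mathbb X)$.
\item This equivalence induces an essentially surjective functor
\[
\Big\{\begin{array}{c}\text{continuous homomorphisms}\\ \pi\to G(K)\end{array}\Big\}
\longrightarrow
\Big\{\begin{array}{c}\text{pro-finite-\'etale}\\ \text{$G$-Higgs bundles on $X$}\end{array}\Big\}.
\]
The latter is an equivalence if all morphisms from the universal cover $\wt X$ to $G$ are constant, which is the case if $G$ has an injective homomorphism to some $\GL_n$.
\end{enumerate}
\end{Theorem}

\subsection{Previous results}

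\subsubsection{The groups $\G_a$ and $\G_m$}
For $\G_a$, the theorem is the Hodge--Tate decomposition in degree one. For $\G_m$ it is due to Heuer \cite{Heu-line}, who passes between v-line bundles and Higgs bundles by twisting with characters of $\pi$. Like \cite{HWZ}, we define the equivalence by such a twist. We also take the same three facts from $p$-adic Hodge theory as our starting point. They predate \cite{HWZ} and are stated in \S\ref{s:hodge}.

\subsubsection{General commutative $G$}
Given these facts, two problems remain, and they account for most of the proof in \cite{HWZ}.

The first is to show that every pro-finite-\'etale torsor comes from a representation. For this, \cite[\S2.3, \S5]{HWZ} topologises the groups of points of $G$, proves a rigidity lemma for $\wt X$, and constructs the maximal abeloid subgroup of $G$. This last step uses Kiehl's proper mapping theorem, Temkin's results on properness and Conrad's theory of irreducible components.

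The second is to split the logarithm of $G$ on $K$-points, naturally in $G$. Faltings did this for algebraic groups \cite{Fal}, see also \cite[Appendix A]{Xu}. In \cite[\S6]{HWZ}, the problem is first reduced to analytic $p$-divisible groups and then solved by Fargues' classification of these \cite{Far}.

\subsubsection{Higher degrees}
Gerth \cite{Ger-HT} has extended the decomposition of $H^1_\vv(X,G)$ that underlies part (i) to all cohomological degrees. His splitting takes the exponentials of \cite[Theorem 6.12]{HWZ} as an input.

\subsection{Representations via curves}
Averaging a cocycle over the cosets of an open subgroup of $\pi$ reduces the first problem to dividing a single morphism $b\colon\wt X\to G$ by an integer $N$. The idea of exploiting divisibility comes from \cite[Proposition 5.18]{HWZ}, but we obtain divisibility in a different way. As $\wt X$ is simply connected, it is enough to divide the \emph{values} of $b$. By a theorem of Berkovich, this can be done along curves. There it follows from the divisibility of Jacobians and the trace argument in Abel's theorem (Lemma \ref{l:abel}). This combination is modelled on Suslin's proof of rigidity in $K$-theory \cite{Sus}. The argument also avoids a step of \cite{HWZ} that appears to be incomplete, see Remark \ref{r:gap}.

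\subsection{Exponentials via characters}
For the second problem, we extend characters of $G[p^\infty]$ to the domain of the logarithm and apply duality for finite abelian groups. Such extensions go back to Tate \cite{Tate}. For analytic $p$-divisible groups they are part of the classification \cite{Far}, \cite[Theorem 1.2]{Ger-D}. We observe that everything needed here follows directly from one estimate for units on a ball. The group $G[p]$ does not have to be finite, so no reduction to analytic $p$-divisible groups is required.

\subsection*{Notations and conventions}
\begin{itemize}
\item All rigid groups are commutative. Apart from $\G_m$, they are written additively.
\item Rigid spaces are adic spaces. We identify smooth rigid spaces with their diamonds \cite[Proposition 10.2.3]{SW}, and likewise for profinite sets.
\item A geometric point is an $(L,L^+)$-point, where $L$ is a complete algebraically closed extension of $K$ and $L^+\supseteq\O_K$ is an open bounded valuation subring. An $L$-point is an $(L,\O_L)$-point. Geometric points lift along \'etale surjections.
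\item A ball is a closed unit polydisc around $0$ for some choice of linear coordinates.
\item $\m$ is the maximal ideal of $\O_K$, $\nu\colon X_\vv\to X_\et$ is the natural morphism of sites, and $\wt\Omega=\Omega^1_X(-1)$.
\end{itemize}

\section{Rigid groups and their torsors}

This section fixes notation and lists the Hodge-theoretic results that we use.

\subsection{The logarithm}
Let $G$ be a rigid group and $\g=\Lie G\otimes_K\G_a$. We use the following basic facts, see \cite[\S1]{Far} and \cite[\S3]{Heu-tors}. The group $G$ is smooth and separated. A homomorphism that is bijective on Lie algebras is \'etale. There are a ball $B\subseteq\g$, an open subgroup $U\subseteq G$ and an isomorphism of rigid groups
\[
\exp\colon B\xrightarrow{\ \sim\ }U
\]
inducing the identity on Lie algebras. We can take $U$ arbitrarily small, and $\exp$ is natural in $G$ up to shrinking $B$. Set
\[
\wh G=\bigcup_{n\geq 0}[p^n]^{-1}(U),\qquad
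\log\colon\wh G\to\g,\quad x\mapsto p^{-n}\exp^{-1}(p^nx)\quad(n\gg0).
\]
These are independent of $U$ and natural in $G$. By definition, a point $x$ of $G$ lies in $\wh G$ as soon as some $p^nx$ does. The homomorphisms $\log$ and $[N]\colon G\to G$ for $N\geq1$ are \'etale. Their kernels $T:=G[p^\infty]$ and $G[N]$ are therefore constant groups.

\begin{Lemma}\label{l:log}
If $G$ is locally $p$-divisible, then $\log\colon\wh G\to\g$ is surjective, and hence an \'etale $T$-torsor.
\end{Lemma}
\begin{proof}
Choose $U$ inside an open subgroup on which $[p]$ is surjective. For a geometric point $z$ of $\g$ and $n\gg0$, we can write $\exp(p^nz)=p^nx$. Then $x$ lies in $\wh G$ and $\log x=z$.
\end{proof}

This is our only use of local $p$-divisibility, so Theorem \ref{t:main} will be proved whenever $\log$ is surjective.

\subsection{Torsors, Higgs bundles and cocycles}\label{s:cocycles}
We write $\otimes$ for the contracted product of $G$-torsors. As $G$ is commutative, its adjoint action and Lie bracket are trivial. A \emph{$G$-Higgs bundle} is thus a pair $(E,\theta)$ of a $G$-torsor $E$ on $X_\et$ and an element $\theta\in H^0(X,\wt\Omega)\otimes_K\Lie G$. Morphisms $(E,\theta)\to(E',\theta')$ exist only if $\theta=\theta'$, and are then the morphisms $E\to E'$.

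Let $\wt X=\varprojlim X'$ be the limit of the pointed connected finite \'etale covers of $(X,x_0)$. It is a spatial diamond and a $\pi$-torsor over $X$, and we again call its base point $x_0$. We have
\begin{equation}\label{eq:sc}
H^1_\et(\wt X,M)=0\quad\text{for every torsion abelian group $M$.}
\end{equation}
Indeed, any class comes from $H^1_\et(X',M_0)$ for some $X'$ and some finite $M_0\subseteq M$ \cite[Proposition 14.9]{Sch}, so it dies on a further finite \'etale cover.

A torsor is \emph{pro-finite-\'etale} if it is trivial on $\wt X$, and a Higgs bundle is so if its underlying torsor is. By descent, pro-finite-\'etale $G$-torsors on $X_\vv$ are described by \emph{cocycles}. These are morphisms $c\colon\pi\times\wt X\to G$ whose restrictions $c_\gamma\in G(\wt X)$ satisfy
\begin{equation}\label{eq:cocycle}
c_{\delta\gamma}=\gamma^*c_\delta+c_\gamma\qquad(\gamma,\delta\in\pi).
\end{equation}
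Note that the $c_\gamma$ determine $c$, since morphisms to $G$ can be compared on geometric points. The morphisms from $c$ to $c'$ are the $a\in G(\wt X)$ with $c'_\gamma=c_\gamma+\gamma^*a-a$ for all $\gamma$. Restriction to $\pi\times\{x_0\}$ identifies the cocycles for which every $c_\gamma$ is constant with the continuous homomorphisms $\rho\colon\pi\to G(K)$. We denote the corresponding torsor by $V_\rho$. In the groupoid of continuous homomorphisms, morphisms are given by conjugation. So each object has automorphism group $G(K)$, and there are no other morphisms.

\subsection{Recollections from $p$-adic Hodge theory}\label{s:hodge}
\begin{enumerate}
\item[(H1)] We have $\O(\wt X)=K$, and $\lambda\mapsto V_\lambda$ is an isomorphism $\Hom_\cts(\pi,K)\cong H^1_\vv(X,\O)$. This is a consequence of Scholze's Primitive Comparison Theorem, see \cite[Propositions 2.8 and 4.9]{Heu-line}. In particular, $\wt X$ is connected.
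\item[(H2)] For any $G$, there is an isomorphism $R^1\nu_*G\cong\wt\Omega\otimes_K\Lie G$, natural in $X$ and $G$ \cite[Theorem 1.2, Corollary 4.3]{Heu-moduli}. As $\nu_*G=G$, \'etale torsors form a full subcategory of v-torsors, and the Leray sequence reads
\[
0\to H^1_\et(X,G)\to H^1_\vv(X,G)\xrightarrow{\HTlog}H^0(X,\wt\Omega)\otimes_K\Lie G.
\]
For $G=\G_a$, the last arrow is the Hodge--Tate map $\HT\colon\Hom_\cts(\pi,K)\to H^0(X,\wt\Omega)$.
\item[(H3)] A flat $B_{\mathrm{dR}}^+/\xi^2$-lift $\mathbb X$ of $X$ determines a $K$-linear section $s$ of $\HT$, natural in $(X,\mathbb X)$ \cite[Proposition 7.2.5]{Guo}.
\end{enumerate}
Both $\wh G\hookrightarrow G$ and $\log\colon\wh G\to\g$ are the identity on Lie algebras. The naturality in (H2) therefore shows that for every continuous homomorphism $\rho\colon\pi\to\wh G(K)$,
\begin{equation}\label{eq:HTlog}
\HTlog(V_\rho)=(\HT\otimes\id)(\log\circ\rho).
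\end{equation}

\section{Representations and pro-finite-\'etale torsors}

We now solve the first of the two problems from the introduction:

\begin{Theorem}\label{t:rep}
Consider the functor $\rho\mapsto V_\rho$ from continuous homomorphisms $\pi\to G(K)$ to pro-finite-\'etale $G$-torsors on $X_\vv$.
\begin{enumerate}
\item If $\log\colon\wh G\to\g$ is surjective, the functor is essentially surjective.
\item If $G(\wt X)=G(K)$, the functor is fully faithful. This condition holds if $G$ has an injective homomorphism to $\GL_n$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{t:rep}(2)]
A constant $a$ satisfies $\gamma^*a-a=0$, so the first claim follows from \S\ref{s:cocycles}. The second holds because $\GL_n(\wt X)=\GL_n(K)$ by (H1).
\end{proof}

Part (1) is proved in \S\ref{s:averaging}, after some preparations on curves.

\subsection{Morphisms from curves to rigid groups}\label{s:curves}
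In this subsection, $G$ is arbitrary.

\begin{Lemma}\label{l:disc}
Let $f\colon\Delta\to G$ be a morphism from an open disc. Then $f(x)-f(y)\in\wh G(K)$ for all $x,y\in\Delta(K)$.
\end{Lemma}
\begin{proof}
We may assume $f(y)=0$. Let $\omega$ be the invariant $\Lie G$-valued $1$-form on $G$ that equals $d\log$ on $U$. Termwise integration on the open disc gives $h\colon\Delta\to\g$ with $dh=f^*\omega$ and $h(y)=0$. Near $y$ we have $h=\log\circ f$. Choose a closed disc $\Delta'\subseteq\Delta$ containing $x$ and $y$, and choose $n$ with $p^nh(\Delta')\subseteq B$. The morphisms $p^nf$ and $\exp(p^nh)$ agree near $y$, hence on all of $\Delta'$ by the identity theorem. Thus $p^nf(x)\in U(K)$.
\end{proof}

By a \emph{wide open curve} we mean the complement $W=C\setminus(D_1\cup\dots\cup D_r)$ of finitely many disjoint closed discs in a connected smooth projective curve $C$. We extend any morphism $F\colon W\to G$ additively to finite divisors on $W$. The next lemma is the key step.

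\begin{Lemma}\label{l:abel}
Let $F\colon W\to G$ be a morphism from a wide open curve, let $x,y\in W(K)$ and let $N\geq1$. Then there is a finite divisor $\mathfrak e$ on $W$ with
\[
F(x)-F(y)\equiv N\,F(\mathfrak e)\pmod{\wh G(K)}.
\]
\end{Lemma}
\begin{proof}
The group $\mathrm{Pic}^0(C)(K)$ is divisible, so we can write
\begin{equation}\label{eq:div}
x-y=N\mathfrak d+\dv(g)
\end{equation}
with a divisor $\mathfrak d$ on $C$ and $g\in K(C)^\times$.

Let $\eta_j$ be the Gauss point of $D_j$ and $|\cdot|_j$ its absolute value. We first arrange that $|g-1|_j<1$ for all $j$. The ring $\O(D_j)\cong K\langle t\rangle$ is a principal ideal domain whose units are of the form $\kappa(1+u)$ with $\kappa\in K^\times$ and $|u|_j<1$. Since $\dv(g)$ is divisible by $N$ on $D_j$, there is thus a meromorphic function $w_j$ on $D_j$ with $|g/w_j^N-1|_j<1$. It lies in the completion of $K(C)$ for $|\cdot|_j$. By weak approximation, a single $w\in K(C)^\times$ satisfies all these inequalities. Replacing $g$ by $g/w^N$ and $\mathfrak d$ by $\mathfrak d+\dv(w)$ preserves \eqref{eq:div}.

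Now put $\mathfrak e=\mathfrak d|_W$. By \eqref{eq:div}, we have to show that $F(\dv(g)|_W)\in\wh G(K)$. We may assume that $g$ is not constant. Choose $\varepsilon\in|K^\times|$ with $\varepsilon<1$ and $|g-1|_j\leq\varepsilon$ for all $j$. Then
\[
\Delta=\{z\in\mathbb P^1: |z-1|>\varepsilon\}
\]
is an open disc that contains $0$ and $\infty$ but none of the $g(\eta_j)$. The boundary of $W$ in the Berkovich space of $C$ consists of the $\eta_j$. Hence $Z=W\cap g^{-1}(\Delta)$ is open and closed in $g^{-1}(\Delta)$.

We claim that the trace $f(z)=F(g^*(z)|_Z)$ defines a morphism $f\colon\Delta\to G$. Let $C'\to\mathbb P^1$ be a Galois closure of $g$, and let $Z'$ be a connected component of the preimage of $\Delta$, with stabiliser $\Gamma$. Each $\mathbb P^1$-morphism $\tau\colon C'\to C$ maps $Z'$ either into $Z$ or into its complement. The sum of the $F\circ\tau$ over the $\tau$ of the first kind is a $\Gamma$-invariant morphism $Z'\to G$. It descends to the quotient $Z'/\Gamma=\Delta$, where it gives $f$.

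Lemma \ref{l:disc} now shows that $F(\dv(g)|_W)=f(0)-f(\infty)$ lies in $\wh G(K)$.
\end{proof}

To reach higher dimensions, we use a general fact about analytic spaces.

\begin{Proposition}[{Berkovich \cite[Theorem 4.1.1]{Ber}}]\label{p:chain}
Any two $K$-points of a connected proper rigid space $Y$ are joined by a finite chain of $K$-points in which any two consecutive points are images of $K$-points under a morphism $W\to Y$ from a wide open curve.
\end{Proposition}

Berkovich proves this for all connected boundaryless spaces, using smooth basic curves, which are wide open. See also \cite[Theorem 5.4]{GR} for a variant. We may assume in addition that each $W\to Y$ extends to a smooth affinoid curve $S\supseteq W$. Indeed, after removing a small disc if $r=0$, enlarge the discs $D_j$ slightly. The resulting wide open curve still contains the two given points, and it lies in an affinoid open of the original one.

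\subsection{Dividing morphisms on the universal cover}

\begin{Proposition}\label{p:divide}
Assume that $\log\colon\wh G\to\g$ is surjective. Let $b\in G(\wt X)$, and suppose that $\gamma^*b-b\in U(K)$ for all $\gamma$ in an open subgroup $\pi'\subseteq\pi$. Then for every $N\geq 1$,
\[
b\in G(K)+N\cdot G(\wt X).
\]
\end{Proposition}
\begin{proof}
Put $X'=\wt X/\pi'$. The map $\sigma\colon\gamma\mapsto\gamma^*b-b$ is a continuous homomorphism $\pi'\to U(K)$, and $b$ trivialises the $G$-torsor $V_\sigma$ on $X'$. Let $\lambda=\log\circ\sigma$. By \eqref{eq:HTlog} for $X'$, we have $(\HT\otimes\id)(\lambda)=0$. So the $\g$-torsor $V_\lambda$ on $X'$ is \'etale by (H2).

\smallskip
\emph{Step 1: Points of rank one.} Let $L$ be a complete algebraically closed extension of $K$, and let $A\subseteq G(L)$ be the subgroup generated by $b(\wt X(L))$. We claim that
\begin{equation}\label{eq:values}
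b(x)-b(y)\in NA+\wh G(L)\qquad\text{for all }x,y\in\wt X(L).
\end{equation}
The class of $b(x)$ modulo $\wh G(L)$ depends only on the image $\bar x\in X'(L)$ of $x$. We apply \S\ref{s:curves} over $L$. By Proposition \ref{p:chain}, we may assume that $\bar x$ and $\bar y$ come from a wide open curve $W$ contained in a smooth affinoid curve $S\to X'_L$.

As $H^1_\et(S,\O)=0$, the torsor $V_\lambda$ is trivial on $S$. On $\wt S=S\times_{X'}\wt X$ there is therefore a morphism $h\colon\wt S\to\g$ with $\gamma^*h-h=\lambda(\gamma)$ for $\gamma\in\pi'$. Since $\wt S$ is quasi-compact, $p^nh$ takes values in $B$ for some $n$. Then
\[
F=p^nb-\exp(p^nh)
\]
is $\pi'$-invariant, so it descends to a morphism $S\to G_L$. Its values agree with those of $p^nb$ modulo $\wh G(L)$. Lemma \ref{l:abel} thus yields $\alpha\in A$ with $p^n(b(x)-b(y)-N\alpha)\in\wh G(L)$. By the definition of $\wh G$, we may cancel $p^n$. This proves \eqref{eq:values}.

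\smallskip
\emph{Step 2: All geometric points.} We have $\wt X(L,L^+)=\wt X(L)$ because all finite \'etale covers of $X$ are proper, and $G(L,L^+)\subseteq G(L)$ because $G$ is separated. In particular $A\subseteq G(L,L^+)$. For $x\in\wt X(L,L^+)$, Step 1 therefore gives
\[
b(x)=b(x_0)+N\alpha+u,\qquad \alpha\in G(L,L^+),\quad u\in G(L,L^+)\cap\wh G(L).
\]
Since $U$ is a ball and $p\O_L\subseteq L^+$, we have $pU(L)\subseteq U(L,L^+)$. Hence $u\in\wh G(L,L^+)$. As $\log$ is surjective, there is $u'\in\wh G(L,L^+)$ with $N\log u'=\log u$, and then $u-Nu'\in T\subseteq G(K)$. We conclude that $b(x)\in G(K)+N\cdot G(L,L^+)$.

\smallskip
\emph{Step 3: Lifting.} Let $H\subseteq G$ be the image of the \'etale homomorphism $[N]$. Its translates by $G(K)$ are open, and any two are equal or disjoint. By Step 2 they cover the image of $b$. As $\wt X$ is connected, $b-b(x_0)$ factors through $H$. Finally, $[N]\colon G\to H$ is an \'etale $G[N]$-torsor, and its pullback along $b-b(x_0)$ has a section by \eqref{eq:sc}.
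\end{proof}

\subsection{Averaging cocycles}\label{s:averaging}

\begin{proof}[Proof of Theorem \ref{t:rep}(1)]
Let $c$ be a cocycle. Since $c_1=0$ and $\wt X$ is quasi-compact, there is an open subgroup $\pi'\subseteq\pi$ such that $c$ maps $\pi'\times\wt X$ into the ball $U$. By (H1), this means that $c_\gamma\in U(K)$ for $\gamma\in\pi'$. By \eqref{eq:cocycle}, the class of $c_\delta$ modulo $U(K)$ then depends only on the coset $\pi'\delta$.

Let $N=[\pi:\pi']$ and $b=\sum_\delta c_\delta$, where $\delta$ runs through representatives of $\pi'\backslash\pi$. Summing \eqref{eq:cocycle} over these $\delta$ gives
\[
Nc_\gamma+\gamma^*b-b\in U(K)\qquad\text{for all }\gamma\in\pi.
\]
For $\gamma\in\pi'$, this is the hypothesis of Proposition \ref{p:divide}. So $b-Na$ is constant for some $a\in G(\wt X)$. The cocycle $c'_\gamma=c_\gamma+\gamma^*a-a$ is isomorphic to $c$, and each $Nc'_\gamma$ is constant. Since $\wt X$ is connected and the fibres of $[N]$ over $K$-points are discrete, each $c'_\gamma$ is constant. Hence $c'$ is a continuous homomorphism $\pi\to G(K)$.
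\end{proof}

\begin{Remark}\label{r:gap}
In \cite[Proposition 5.18]{HWZ}, divisibility is proved only for morphisms that come from a finite cover of $X$. The reduction to this case in \cite[Lemma 5.17]{HWZ} appears to assume that a morphism $\wt X\to G$ comes from a finite cover whenever an open subgroup of $\pi$ fixes it up to constants. This can fail, as the example in \cite[Proposition 5.19]{HWZ} shows. There $X$ and $G$ are abelian varieties with $\Hom(X,G)=0$, so all morphisms from connected finite \'etale covers of $X$ to $G$ are constant. Yet there is a nonzero homomorphism $\wt X\to G$, and $\pi$ fixes it up to constants. Proposition \ref{p:divide} includes such morphisms.
\end{Remark}

\section{Exponentials for commutative rigid groups}

As in \cite[Definition 6.1]{HWZ}, an \emph{exponential for $K$} is a continuous homomorphism $\Exp\colon K\to1+\m$ that splits the logarithm and is given by the exponential series on $p^{1/(p-1)}\m$, or on $4\m$ if $p=2$. In this section we prove:

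\begin{Theorem}\label{t:exp}
An exponential for $K$ determines, for every $G$ with surjective logarithm, a continuous homomorphism $\Exp_G\colon\Lie G\to\wh G(K)$ with $\log\circ\Exp_G=\id$. It is natural in $G$.
\end{Theorem}

\subsection{Extending characters}
Assume from now on that $\log$ is surjective, and write $B_n=p^{-n}B$. A unit $u$ on a ball $B'$ with $u(0)=1$ has all its non-constant coefficients in $\m$. Therefore
\begin{equation}\label{eq:unit}
|u-1|<|p|^k\quad\text{on }p^kB'\qquad(k\geq0).
\end{equation}
In particular, every unit on a rigid vector group is constant.

\begin{Lemma}\label{l:char}
Restriction $\Hom(\wh G,\G_m)\to\Hom(T,\mu_{p^\infty})$ is bijective.
\end{Lemma}
\begin{proof}
A character that is trivial on $T$ descends to a unit on $\g$, so it is trivial.

Conversely, let $\chi_0\colon T\to\mu_{p^\infty}$ be a homomorphism. The functions $u$ satisfying $u(x+t)=\chi_0(t)u(x)$ for $t\in T$ form a line bundle on $\g=\wh G/T$. This is trivial on each $B_n$, because Tate algebras are factorial. So there are such units $u_n$ on $\log^{-1}(B_n)$ with $u_n(0)=1$. The quotient $u_{n+1}/u_n$ is a unit on $B_n$, and \eqref{eq:unit} gives $|u_{n+1}/u_n-1|<|p|^{n-m}$ on $B_m$ for $m\leq n$. Hence the $u_n$ converge to a unit $\chi$ on $\wh G$ with $\chi(0)=1$ and $\chi(x+t)=\chi_0(t)\chi(x)$. The function $\chi(x+y)\chi(x)^{-1}\chi(y)^{-1}$ descends to a unit on $\g\times\g$, so it equals $1$.
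\end{proof}

\subsection{The retraction onto the torsion subgroup}
The exponential for $K$ defines a retraction
\[
r\colon1+\m\to\mu_{p^\infty},\qquad z\mapsto z/\Exp(\log z),
\]
which is trivial on $1+p^2\m$. We transport it to $G$ by duality.

\begin{proof}[Proof of Theorem \ref{t:exp}]
Let $x\in\wh G(K)$. By \eqref{eq:unit}, any character $\chi\colon\wh G\to\G_m$ maps $U(K)$, and hence also $\wh G(K)$, into $1+\m$. We claim that there is a unique $r_G(x)\in T$ with
\begin{equation}\label{eq:retraction}
\chi(r_G(x))=r(\chi(x))\qquad\text{for all }\chi\in\Hom(\wh G,\G_m).
\end{equation}
Uniqueness holds because characters separate the points of $T$ by Lemma \ref{l:char}.

For existence, choose $n$ with $\log x\in p^2B_n$. Since $B_n$ is quasi-compact and $T$ is torsion, the $T$-torsor $\log^{-1}(B_n)\to B_n$ contains a torsor $P$ under a finite subgroup $T_0\subseteq T$. After enlarging $T_0$ and $P$, we may assume that $P$ contains $0$ and $x$. If $\chi$ is trivial on $T_0$, then $\chi|_P$ descends to a unit on $B_n$ with value $1$ at $0$. So $\chi(x)\in1+p^2\m$ by \eqref{eq:unit}, and $r(\chi(x))=1$. The homomorphism $\chi\mapsto r(\chi(x))$ therefore factors through the quotient $\Hom(T_0,\mu_{p^\infty})$ of $\Hom(\wh G,\G_m)$. By duality for finite abelian groups, it is evaluation at an element of $T_0$. This proves the claim.

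By uniqueness in \eqref{eq:retraction}, the map $r_G\colon\wh G(K)\to T$ is a homomorphism, is the identity on $T$, and is natural in $G$. Hence $\log$ restricts to a natural isomorphism $\ker r_G\to\Lie G$, and we let $\Exp_G$ be its inverse. Applying \eqref{eq:unit} to characters restricted to $U$, we see that $r_G$ vanishes on $p^2U(K)$. Thus $\Exp_G$ agrees with $\exp$ on $p^2B(K)$, so it is continuous.
\end{proof}

\section{The correspondence}

It remains to combine Theorems \ref{t:rep} and \ref{t:exp} by the twisting construction of \cite{Heu-line} and \cite[\S7]{HWZ}.

\begin{proof}[Proof of Theorem \ref{t:main}]
The logarithm of $G$ is surjective by Lemma \ref{l:log}. For $\theta\in H^0(X,\wt\Omega)\otimes_K\Lie G$, use (H3) and Theorem \ref{t:exp} to define the continuous homomorphism
\[
\rho_\theta\colon\ \pi\xrightarrow{(s\otimes\id)(\theta)}\Lie G\xrightarrow{\Exp_G}\wh G(K),
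\]
and put $V_\theta=V_{\rho_\theta}$. By \eqref{eq:HTlog}, we have $\HTlog(V_\theta)=\theta$.

(i) Both groupoids are disjoint unions of full subgroupoids indexed by $\theta$: on one side the v-torsors $V$ with $\HTlog(V)=\theta$, on the other the Higgs bundles with Higgs field $\theta$. By (H2), the v-torsors with $\HTlog=0$ are precisely the \'etale ones. Hence
\[
V\mapsto(V\otimes V_\theta^{-1},\theta)\quad\text{for }\theta=\HTlog(V),
\qquad\text{and}\qquad
(E,\theta)\mapsto E\otimes V_\theta
\]
are quasi-inverse equivalences.

For a homomorphism $f\colon G\to G'$, the naturality of $\Exp_G$ gives $f\circ\rho_\theta=\rho_{(\Lie f)(\theta)}$. For a pointed morphism $\varphi$ of connected smooth proper spaces that extends to the chosen lifts, the naturality of $s$ gives $\rho_\theta\circ\varphi_*=\rho_{\varphi^*\theta}$. If $\varphi$ is not pointed, the same holds for any lift of $\varphi$ to universal covers. So the formation of $V_\theta$ commutes with pushout along $f$ and with pullback along $\varphi$, and therefore the equivalence does too.

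(ii) Each $V_\theta$ is trivial on $\wt X$. The equivalence thus matches pro-finite-\'etale v-torsors with pro-finite-\'etale Higgs bundles, and the assertions follow from Theorem \ref{t:rep}.
\end{proof}

\end{document}
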